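# Bracketing without truncation: a short proof of the functional CLT for locally stationary time series in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrichs and Rodríguez recently proved a functional central limit theorem for locally stationary time series in a Banach space with a Schauder basis, under a bracketing entropy condition. We give a short proof that quotes only textbook results. We chain along increasing lower brackets. Every link of the chain is then nonnegative, and only its lower deviations matter. Second moments control these, so nothing has to be truncated. Dependence is removed by integrating out one innovation at a time. The proof also shows that several hypotheses of the original theorem are unnecessary.

## 1. Introduction

### 1.1 Setting

Let $B$ be a real separable Banach space with a Schauder basis. Let $\Pi_k$ be the partial sum projections and $T_k=I-\Pi_k$, and fix $L\ge1$ with $\|T_k\|\le L$ for all $k$. Write $B_1^*$ for the dual unit ball and $\|Y\|_p=(\mathbb E\|Y\|^p)^{1/p}$.

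Let $\eta=(\eta_i)_{i\in\mathbb Z}$ be i.i.d., let $\eta^*$ be an independent copy, and put $\mathcal F_i=(\eta_i,\eta_{i-1},\dots)$. If $Y$ is a measurable function of $\eta$, then $Y^{[l]}$ denotes the same function with $\eta_l$ replaced by $\eta_l^*$. The observations are

$$X_{i,n}=\mu(i/n)+\xi_i(i/n),\qquad \xi_i(u)=H(u,\mathcal F_i),\qquad \mathbb E\,\xi_i(u)=0,$$

where $\mu:[0,1]\to B$ is an arbitrary deterministic function. The partial sum process, Wu's physical dependence coefficients [Wu] and the local long-run covariance are

$$G_n(t)=\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}\xi_i(i/n),\qquad \delta_p(j)=\sup_u\big\|\xi_j(u)-\xi_j(u)^{[0]}\big\|_p,\qquad \sigma^2(u)=\sum_{h\in\mathbb Z}\mathbb E[\xi_h(u)\otimes\xi_0(u)].$$

Tensors lie in the projective tensor product $B\hat\otimes B$, where $\|x\otimes y\|=\|x\|\|y\|$.

Fix a constant $D>0$ and put $\Delta_j=D\,\delta_2(j)$. For $s\ge0$ and a real random vector $Y=(Y_1,\dots,Y_n)$, let

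$$v(s)=s+\sum_{j\ge1}\min(s,\Delta_j),\qquad |Y|_n=\Big(\frac1n\sum_{i=1}^n\mathbb EY_i^2\Big)^{1/2}.$$

For measurable $f:B\times[0,1]\to\mathbb R$, let $V_n(f)=v(|Y|_n)$ with $Y_i=f(X_{i,n},i/n)$. Let $N_{n,k}(\varepsilon)$ be the least number of brackets $[g,g']=\{f:g\le f\le g'\}$ with $V_n(g'-g)\le\varepsilon$ that cover

$$\mathcal G_k=\big\{(x,u)\mapsto b(T_kx)\,\mathbf 1\{u\le t\}\ :\ b\in B_1^*,\ t\in[0,1]\big\}.$$

These are the objects used in [HR].

### 1.2 The result

**Theorem.** *Assume the following.*

**(A)** *The map $u\mapsto\xi_0(u)$ is continuous from $[0,1]$ to $L^2(\Omega;B)$, and $\sum_{j\ge0}\delta_2(j)<\infty$.*

**(E)** $\displaystyle\inf_{m\ge1,\ \rho>0}\ \limsup_{n\to\infty}\int_0^\rho\sqrt{\log N_{n,m}(\varepsilon)}\,d\varepsilon=0.$

*Then the series $\sigma^2(u)$ converges absolutely in $B\hat\otimes B$ and is continuous in $u$. Moreover, $G_n$ converges weakly in $D([0,1],B)$ to a centered Gaussian process $G$ with continuous paths and*

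$$\mathbb E[G(t)\otimes G(s)]=\int_0^{t\wedge s}\sigma^2(u)\,du.$$

The main theorem of Heinrichs and Rodríguez [HR, §2.2] asserts this convergence under the following hypotheses, for some $\kappa>0$ and a sufficiently large $D$.

1. The map $u\mapsto\xi_0(u)$ is Lipschitz in $L^2$ and bounded in $L^{2+\kappa}$.
2. The sequence $\delta_{2+\kappa}$ is nonincreasing and $\sum_k\Theta_k<\infty$, where $\Theta_k=\sum_{j\ge k}\delta_{2+\kappa}(j)$.
3. There are numbers $\sigma_k\ge\sup_n\sup_{f\in\mathcal G_k}V_n(f)$ such that $I_k=\limsup_n\int_0^{\sigma_k}\sqrt{1\vee\log N_{n,k}(\varepsilon)}\,d\varepsilon$ is finite and tends to $0$.
4. A Lindeberg-type truncation condition holds for $\|T_kX_{i,n}\|$.
5. There are block lengths $s_n,\ell_n\to\infty$ with $s_n=o(\ell_n)$, $\sqrt n\,\Theta_{s_n}\to0$ and $\ell_n^{2+2/\kappa}=o(n)$.

**Our theorem contains theirs.** Since $\delta_2\le\delta_{2+\kappa}$, hypotheses 1 and 2 imply (A). If all $\sigma_m$ are positive, hypothesis 3 gives (E) on taking $\rho=\sigma_m$. If some $\sigma_m=0$, then $T_mX_{i,n}=0$ almost surely, by separability. The single bracket $[-\|T_mx\|,\|T_mx\|]$ then shows that $N_{n,m}\equiv1$, so (E) holds again.

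### 1.3 Previous proofs and what is new

The only earlier proof I know is that of [HR]. Its key estimate is the maximal inequality of Phandoidaen and Richter [PR, Theorem 4.4], who introduced $V_n$. The proof of that inequality is a dependent version of the adaptive truncation method of Bass [Ba] and Ossiander [Os]. This is the standard method for bracketing even with independent data; see [Po] and [VW, §2.5.2]. For finite-dimensional limit theory under local stationarity, see also [DRW].

| Task | Proof in [HR] | Proof here |
|---|---|---|
| Maximum over a finite class | Independent blocks and martingale differences, from [PR] | One step per lag (Lemma 1) |
| Chaining | Adaptive truncation, a five-term decomposition and a compatibility lemma, from [PR] | A telescoping sum (Lemma 2) |
| Long-run covariance | Autocovariance bounds and Lipschitz finite-rank expansions | The identity (7) |
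| Convergence of projections | Big and small blocks, Aldous' criterion and a Rosenthal-type inequality | Doob's inequality and the martingale FCLT (Lemma 4) |

The main new point is the truncation-free argument of Lemmas 1 and 2. I have not found it in the literature, even for independent data. As a by-product, hypotheses 4 and 5 disappear, and hypotheses 1 and 2 are weakened to (A). The bootstrap results of [HR] are not treated here.

The ingredients are classical. Sums of independent nonnegative variables have sub-Gaussian lower tails (see Maurer [Ma]). The exponential supermartingale for conditionally symmetric variables is in de la Peña [dlP]. Chaining through nested partitions is standard [VW]. The martingale approximation in Section 4 follows Hannan [Ha] and Wu [Wu].

### 1.4 Tools

We use Doob's $L^2$ inequality, reverse martingale convergence, the mean ergodic theorem, square integrability of Gaussian vectors (Fernique's theorem), and the following two textbook facts.

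**Martingale FCLT** [EK, Theorem 7.1.4]. For each $n$, let $(z_{n,i})_{i\le n}$ be $\mathbb R^k$-valued martingale differences. Suppose that $\mathbb E\max_i\|z_{n,i}\|\to0$, and that $\sum_{i\le nt}z_{n,i}\otimes z_{n,i}\to C(t)$ in probability for each $t$, where $C$ is deterministic and continuous. Then $\sum_{i\le nt}z_{n,i}$ converges weakly in $D([0,1],\mathbb R^k)$ to a continuous centered Gaussian process with covariance $C(t\wedge s)$.

**Completeness** [Du, §§11.3, 11.5]. For probability laws on a complete separable metric space, the bounded Lipschitz distance is complete and metrizes weak convergence.

Let $\mathbb E_l$ be conditional expectation given $\mathcal A_l=\sigma(\eta_i,\eta_i^*:i\le l)$. It integrates out all variables with index above $l$. For an integrable function $Y$ of $\eta$, Fubini's theorem gives

$$(\mathbb E_lY)^{[l']}=\mathbb E_l\big(Y^{[l']}\big),\qquad \mathbb E_lY-\mathbb E_{l-1}Y=\mathbb E\big[\,\mathbb E_l(Y-Y^{[l]})\,\big|\,\eta\,\big].\tag{1}$$

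For real $Y$, reverse martingale convergence and Kolmogorov's zero-one law give

$$\mathbb E_lY\to\mathbb EY\quad\text{in }L^1\text{ as }l\to-\infty.\tag{2}$$

We assume (A) from now on. Then $v$ is increasing, $v(s)\ge s$, and $v(s)\to0$ as $s\to0$.

## 2. A one-sided maximal inequality

Fix $n$. For a real random vector $Y=(Y_1,\dots,Y_n)$, define its *lower* deviation

$$S(Y)=\frac1{\sqrt n}\sum_{i=1}^n(\mathbb EY_i-Y_i).$$

Call a countable family $(Y_a)_{a\in A}$ of such vectors *admissible* if each $Y_{a,i}$ is a square integrable function of $\mathcal F_i$ and

$$\Big\|\sup_{a\in A}\big|Y_{a,i}-Y_{a,i}^{[i-j]}\big|\Big\|_2\le\Delta_j\qquad(1\le i\le n,\ j\ge1).$$

**Lemma 1.** *Let $(Y_a)_{a\le N}$ be admissible, with $Y_{a,i}\ge0$ and $|Y_a|_n\le s$ for all $a$ and $i$. Then*

$$\Gamma(Y):=\mathbb E\max_{a\le N}S(Y_a)\le v(s)\sqrt{2\log N}.$$

*Proof.* We may assume $N\ge2$ and $s>0$, since otherwise $\Gamma(Y)=0$.

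We use the usual exponential bound. Let $\lambda>0$, and let $U_{a,i}$ be integrable and adapted to a filtration $(\mathcal B_i)$, with $\mathbb E[e^{\lambda U_{a,i}}\mid\mathcal B_{i-1}]\le1$. By Jensen's inequality,

$$\mathbb E\max_a\sum_iU_{a,i}\le\frac1\lambda\log\sum_a\mathbb E\,e^{\lambda\sum_iU_{a,i}}\le\frac{\log N}\lambda.\tag{3}$$

**Step $j$.** Let $j\ge0$, and suppose in addition that each $Y_{a,i}$ is a function of $\mathcal F_{i-j}$. Put

$$\widetilde Y_{a,i}=\mathbb E_{i-j-1}\,\varphi(Y_{a,i}),$$

where $\varphi$ is a $1$-Lipschitz function on $[0,\infty)$ with $0\le\varphi(y)\le y$. Then $\widetilde Y_{a,i}$ is a nonnegative function of $\mathcal F_{i-j-1}$, and $|\widetilde Y_a|_n\le s$. The new family is admissible, because by (1), for every $l$,

$$\max_a\big|\widetilde Y_{a,i}-\widetilde Y_{a,i}^{[l]}\big|\le\mathbb E_{i-j-1}\max_a\big|Y_{a,i}-Y_{a,i}^{[l]}\big|.$$

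Let $s_0=s$, and let $s_j=\min(s,\Delta_j)$ for $j\ge1$. We choose $\varphi$ so that

$$\Gamma(Y)\le\Gamma(\widetilde Y)+s_j\sqrt{2\log N}.\tag{4}$$

For any choice of $\varphi$, linearity of $S$ gives

$$\sqrt n\,\big(\Gamma(Y)-\Gamma(\widetilde Y)\big)\le\mathbb E\max_a\sum_i(\widetilde Y_{a,i}-Y_{a,i})+\max_a\sum_i\mathbb E\big[Y_{a,i}-\varphi(Y_{a,i})\big].\tag{5}$$

In both cases below we apply (3) with $\mathcal B_i=\mathcal A_{i-j}$.

*Case 1: $j=0$ or $\Delta_j>s$.* Take $\varphi(y)=(1-e^{-\lambda y})/\lambda$, with $\lambda=s^{-1}\sqrt{2\log(N)/n}$. Then

$$\mathbb E_{i-j-1}\,e^{-\lambda Y_{a,i}}=1-\lambda\widetilde Y_{a,i}\le e^{-\lambda\widetilde Y_{a,i}},$$

so (3) applies to $U=\widetilde Y-Y$. Also $y-\varphi(y)\le\lambda y^2/2$ for $y\ge0$. The right side of (5) is therefore at most

$$\frac{\log N}{\lambda}+\frac{\lambda ns^2}2=s\sqrt{2n\log N}.$$

*Case 2: $j\ge1$ and $\Delta_j\le s$.* Take $\varphi(y)=y$, so that the last term of (5) vanishes. Let $W_{a,i}=Y_{a,i}^{[i-j]}-Y_{a,i}$. Exchanging $\eta_{i-j}$ and $\eta_{i-j}^*$ changes its sign, so $W_{a,i}$ is symmetric given $\mathcal A_{i-j-1}$. Since $\cosh x\le e^{x^2/2}$, (3) applies to $U=W-\lambda W^2/2$ for every $\lambda>0$.

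By (1), $\widetilde Y_{a,i}-Y_{a,i}=\mathbb E[W_{a,i}\mid\eta]$. By Jensen's inequality and admissibility, the right side of (5) is thus at most

$$\mathbb E\max_a\sum_iW_{a,i}\le\frac{\log N}\lambda+\frac\lambda2\sum_i\mathbb E\max_aW_{a,i}^2\le\frac{\log N}\lambda+\frac{\lambda n\Delta_j^2}2.$$

The infimum over $\lambda$ is $\Delta_j\sqrt{2n\log N}$. This proves (4) in both cases.

**Iteration.** Start from $Y^{(0)}=Y$, and let step $j$ turn $Y^{(j)}$ into $Y^{(j+1)}$. Since $\sum_js_j=v(s)$, we get

$$\Gamma(Y)\le\Gamma(Y^{(J)})+v(s)\sqrt{2\log N}\qquad\text{for every }J.$$

As $\Delta_j\to0$, Case 2 applies from some $j_0$ on. Hence $Y^{(J)}_{a,i}=\mathbb E_{i-J}Y^{(j_0)}_{a,i}$ for $J\ge j_0$. By (2), these finitely many variables converge in $L^1$ to their means, so $\Gamma(Y^{(J)})\to0$. ∎

Now let $(Y_a)_{a\in A}$ be any admissible family, with no sign condition. Define the *size* of a nonempty set $C\subset A$ as

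$$v\Big(\Big|\sup_{a\in C}Y_a-\inf_{a\in C}Y_a\Big|_n\Big),$$

where suprema and infima are taken coordinatewise. Let $K(\varepsilon)$ be the least number of cells in a partition of $A$ into sets of size at most $\varepsilon$.

**Lemma 2.** *If $A$ has size at most $\rho\in(0,\infty)$, then*

$$\mathbb E\sup_{a\in A}S(Y_a)\le23\int_0^\rho\sqrt{\log K(\varepsilon)}\,d\varepsilon.$$

*Proof.* Assume that the integral is finite. Put $\varepsilon_r=2^{-r}\rho$ and $h_r=\sqrt{\log K(\varepsilon_r)}$. Let $\mathcal P_0=\{A\}$, and let $\mathcal P_r$ be the common refinement of fixed optimal partitions at the scales $\varepsilon_1,\dots,\varepsilon_r$. The cells of $\mathcal P_r$ have size at most $\varepsilon_r$, and $\sqrt{\log|\mathcal P_r|}\le h_1+\dots+h_r$.

Let $\ell_a^r$ be the infimum of $Y_{a'}$ over the cell of $\mathcal P_r$ that contains $a$. Then

$$\ell_a^0\le\ell_a^1\le\dots\le Y_a,\qquad v\big(|Y_a-\ell_a^r|_n\big)\le\varepsilon_r.$$

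For each $R$,

$$S(Y_a)=S(\ell_a^0)+\sum_{r=1}^RS(\ell_a^r-\ell_a^{r-1})+S(Y_a-\ell_a^R).$$

The first term does not depend on $a$ and has mean zero. Since $Y_a-\ell_a^R\ge0$, the last term is at most $\sqrt n\,|Y_a-\ell_a^R|_n\le\sqrt n\,\varepsilon_R$.

For fixed $r$, there are at most $|\mathcal P_r|$ distinct vectors $\frac12(\ell_a^r-\ell_a^{r-1})$. They lie between $0$ and $Y_a-\ell_a^{r-1}$. They form an admissible family, because $|\inf_Cx_a-\inf_Cy_a|\le\sup_A|x_a-y_a|$ for every $C\subset A$. Lemma 1 therefore gives

$$\mathbb E\max_aS(\ell_a^r-\ell_a^{r-1})\le2\sqrt2\,\varepsilon_{r-1}(h_1+\dots+h_r).$$

Sum over $r$ and let $R\to\infty$. Since $\sum_{r\ge q}\varepsilon_{r-1}=4\varepsilon_q$ and $K$ is nonincreasing,

$$\mathbb E\sup_aS(Y_a)\le8\sqrt2\sum_{q\ge1}\varepsilon_qh_q\le16\sqrt2\int_0^\rho\sqrt{\log K(\varepsilon)}\,d\varepsilon.\qquad∎$$

## 3. The tails are negligible

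A norm is a supremum of linear functionals, so the one-sided bound is all we need.

**Lemma 3.** *Under (A) and (E), $\ \lim_{k\to\infty}\limsup_{n\to\infty}\mathbb E\sup_t\|T_kG_n(t)\|=0$.*

*Proof.* On $L^2(\Omega;B)$, the operators $T_k$ are uniformly bounded and tend to $0$ pointwise. They therefore tend to $0$ uniformly on the compact set $\{\xi_0(u):u\in[0,1]\}$. That is,

$$\tau_k:=\sup_u\|T_k\xi_0(u)\|_2\to0.$$

Fix $m$ and $\rho>0$, and take any $k\ge m$ so large that $v(\tau_k)\le\rho$.

By separability there is a countable set $B_0\subset B_1^*$ with $\|x\|=\sup_{b\in B_0}b(x)$ for all $x$. For $a=(b,l)\in A:=B_0\times\{0,\dots,n\}$, let

$$f_a(x,u)=L^{-1}b(T_kx)\,\mathbf 1\{u\le l/n\}.$$

Since $T_k=T_kT_m$ and $L^{-1}b\circ T_k\in B_1^*$, we have $f_a\in\mathcal G_m$. With $\gamma=\min(\frac12,D)$, put

$$Y_{a,i}=\gamma\big(f_a(X_{i,n},i/n)-\mathbb Ef_a(X_{i,n},i/n)\big)=\frac\gamma L\,b\big(T_k\xi_i(i/n)\big)\,\mathbf 1\{i\le l\}.$$

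The second expression shows that this family is admissible, that $A$ has size at most $v(\tau_k)\le\rho$, and that

$$\sup_aS(Y_a)=\frac\gamma L\sup_t\|T_kG_n(t)\|.$$

Now take a bracket $[g,g']$ and put $w_i=(g'-g)(X_{i,n},i/n)$. By the first expression, the oscillation of $Y_{a,i}$ over $\{a:f_a\in[g,g']\}$ is at most $\frac12(w_i+\mathbb Ew_i)$, whose $L^2$ norm is at most $\|w_i\|_2$. This set of indices thus has size at most $V_n(g'-g)$. Hence $K(\varepsilon)\le N_{n,m}(\varepsilon)$, and Lemma 2 gives, for every $n$,

$$\mathbb E\sup_t\|T_kG_n(t)\|\le\frac{23L}\gamma\int_0^\rho\sqrt{\log N_{n,m}(\varepsilon)}\,d\varepsilon.$$

Take $\limsup_n$, then $\limsup_k$, and then the infimum over $m$ and $\rho$. ∎

## 4. The covariance and the finite-dimensional projections

For $i\in\mathbb Z$ and $j\ge0$, let

$$d_{i,j}(u)=(\mathbb E_i-\mathbb E_{i-1})\,\xi_{i+j}(u).$$

For fixed $j$ and $u$, this is a stationary martingale difference sequence in $i$. It is $L^2$-continuous in $u$, and $\|d_{i,j}(u)\|_2\le\delta_2(j)$ by (1). Hence both series in

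$$\xi_i(u)=\sum_{j\ge0}d_{i-j,j}(u),\qquad Z_i(u):=\sum_{j\ge0}d_{i,j}(u)\tag{6}$$

converge absolutely in $L^2(\Omega;B)$, uniformly in $u$. The first series telescopes, and its sum is identified by applying (2) to $b(\xi_i(u))$ for $b\in B^*$. The sequence $Z_i(u)$ is again a stationary martingale difference sequence, and it is $L^2$-continuous in $u$.

If $Y$ and $Y'$ are square integrable and $Y'$ is $\mathcal A_l$-measurable, then $\mathbb E[Y\otimes Y']=\mathbb E[(\mathbb E_lY)\otimes Y']$. This is clear for simple $Y'$ and extends by continuity. The same holds with the factors reversed. So $\mathbb E[d_{i,j}(u)\otimes d_{i',j'}(u)]=0$ for $i\ne i'$, and (6) and stationarity give

$$\mathbb E[\xi_h(u)\otimes\xi_0(u)]=\sum_{j-j'=h}\mathbb E[d_{0,j}(u)\otimes d_{0,j'}(u)].$$

The term indexed by $(j,j')$ has norm at most $\delta_2(j)\delta_2(j')$. The sum over $h$ therefore converges absolutely, and

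$$\sigma^2(u)=\mathbb E[Z_0(u)\otimes Z_0(u)].\tag{7}$$

In particular, $\sigma^2$ is continuous.

**Lemma 4.** *Under (A), for each $k$, the process $\Pi_kG_n$ converges weakly to a continuous centered Gaussian process with covariance $\int_0^{t\wedge s}\mathbb E[\Pi_kZ_0(u)\otimes\Pi_kZ_0(u)]\,du$.*

*Proof.* Replacing $H$ by $\Pi_kH$ preserves (A) and replaces $Z$ by $\Pi_kZ$. We may therefore work in Euclidean $\mathbb R^k$ and omit $\Pi_k$. Set $H(u,\cdot)=H(0,\cdot)$ for $u<0$.

Let $U_i(u)$ be either $Z_i(u)$ or $d_{i,j}(u)$ with $j$ fixed. The family $\{\|U_0(u)\|^2\}_u$ is compact in $L^1$, hence uniformly integrable. It follows that

$$\frac1n\,\mathbb E\max_{|i|\le n}\|U_i(i/n)\|^2\le\frac1{\sqrt n}+3\sup_u\mathbb E\Big[\|U_0(u)\|^2\,\mathbf 1\{\|U_0(u)\|^2>\sqrt n\}\Big]\to0.\tag{8}$$

*The approximating martingale.* Let $M_n(t)=n^{-1/2}\sum_{i=1}^{\lfloor nt\rfloor}Z_i(i/n)$. For each $t$,

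$$\frac1n\sum_{i=1}^{\lfloor nt\rfloor}Z_i(i/n)\otimes Z_i(i/n)\to\int_0^t\mathbb E[Z_0(u)\otimes Z_0(u)]\,du\qquad\text{in }L^1.$$

To see this, first replace $Z_i(u)$ by the step function $Z_i(\lceil qu\rceil/q)$. The claim is then the mean ergodic theorem on each of at most $q$ intervals. By $L^2$-continuity, the replacement changes both sides by $o(1)$ in $L^1$ as $q\to\infty$, uniformly in $n$.

By this and (8), the martingale FCLT shows that $M_n$ has the limit stated in the lemma.

*The remainder.* By (6), $G_n-M_n=\sum_{j\ge0}R_{n,j}$, where

$$R_{n,j}(t)=\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}d_{i-j,j}(i/n)-\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}d_{i,j}(i/n).$$

Doob's inequality for each of these two martingales gives

$$r_{n,j}:=\big\|\sup_t\|R_{n,j}(t)\|\big\|_2\le4\delta_2(j).$$

By dominated convergence, it remains to show that $r_{n,j}\to0$ for each fixed $j$. With $l=\lfloor nt\rfloor$, a shift of the index gives

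$$\sqrt n\,R_{n,j}(t)=\sum_{i=1}^l\Big[d_{i-j,j}\big(\tfrac in\big)-d_{i-j,j}\big(\tfrac{i-j}n\big)\Big]+\sum_{i=1-j}^0d_{i,j}\big(\tfrac in\big)-\sum_{i=l-j+1}^ld_{i,j}\big(\tfrac in\big).$$

The first sum is a martingale in $l$, and the other two have $j$ terms each. So for $n\ge j$,

$$r_{n,j}\le2\sup_{|u-u'|\le j/n}\|d_{0,j}(u)-d_{0,j}(u')\|_2+\frac{2j}{\sqrt n}\Big\|\max_{|i|\le n}\|d_{i,j}(i/n)\|\Big\|_2.$$

This tends to $0$ by uniform continuity and (8). Hence $\sup_t\|G_n(t)-M_n(t)\|\to0$ in $L^2$. ∎

## 5. Proof of the theorem

The claims about $\sigma^2$ were proved in Section 4.

Give $D([0,1],B)$ the usual complete separable Skorokhod metric, which is bounded by the uniform distance. Let $\beta$ be the bounded Lipschitz distance between laws. Then

$$\beta(G_n,\Pi_kG_n)\le\mathbb E\sup_t\|T_kG_n(t)\|.$$

By Lemma 4, the laws of $\Pi_kG_n$ are $\beta$-Cauchy in $n$. So for every $k$,

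$$\limsup_{n,n'\to\infty}\beta(G_n,G_{n'})\le2\limsup_{n\to\infty}\mathbb E\sup_t\|T_kG_n(t)\|.$$

By Lemma 3, the right side tends to $0$ as $k\to\infty$. By completeness, $G_n$ converges weakly to some random element $G$ of $D([0,1],B)$.

By the continuous mapping theorem, $\Pi_kG$ has the limit law of Lemma 4. A càdlàg path has relatively compact range, so $\Pi_kG\to G$ uniformly on $[0,1]$, path by path. Hence $G$ is continuous, centered and Gaussian. In particular, $\mathbb E\|G(t)\|^2<\infty$.

Finally, let $k\to\infty$ in

$$\mathbb E[\Pi_kG(t)\otimes\Pi_kG(s)]=\int_0^{t\wedge s}\mathbb E[\Pi_kZ_0(u)\otimes\Pi_kZ_0(u)]\,du.$$

Since $\|\Pi_k\|\le1+L$, dominated convergence in $B\hat\otimes B$ applies on both sides. By (7),

$$\mathbb E[G(t)\otimes G(s)]=\int_0^{t\wedge s}\sigma^2(u)\,du.\qquad∎$$
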